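\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}\newcommand{\LH}{\mathcal L(\mathcal H)}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[CP Evolutions with Arbitrary Generators]{Completely Positive Stochastic
Evolutions with Arbitrary Generators: Passivity, Explosion, Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
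The strongly continuous contractive cocycles in Fock space are shown to be in
one-to-one correspondence with the maximal passive operators. With no further
regularity assumption, a necessary and sufficient condition is found for a
contractive completely positive (CP) flow over $\LH$ to have a unitary
stochastic dilation: the flow is the minimal flow of such an operator, and
neither this operator nor its adjoint explodes. In particular a Markov
semigroup on $\LH$ has an adapted Hudson--Parthasarathy dilation exactly when it
is a minimal semigroup. A Markov semigroup which has not even a homomorphic
stochastic dilation is constructed.
\end{abstract}
\maketitle

\section*{Introduction}

An irreversible quantum evolution is dilated by exhibiting it as a part of a
reversible evolution of the system coupled to a noise. For the stochastic CP
flows $\phi=(\phi_t)$ over the algebra $\LH$ of bounded operators, this problem
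was taken up by Belavkin \cite{Be}. He showed that their unbounded generators
have a Lindblad-type form, constructed the minimal flow for such a generator,
and in his last theorem dilated it to an isometric and to a unitary cocycle.
That theorem has four assumptions of continuity, multiplicativity and
convergence on a fixed Fr\'echet domain. Its unitary part also presupposes that
a certain Hudson--Parthasarathy (HP) equation \cite{HP} has a unique unitary
solution. The purpose of this paper is to drop these assumptions and to
determine exactly when the dilation exists.

For bounded generators the problem was solved by Goswami, Lindsay, Sinha and
Wills \cite{GLSW}, who obtained homomorphic dilations of CP flows, even over von
Neumann algebras, and unitary dilations of contractive cocycles. In the
unbounded case a cocycle need not satisfy any HP equation, as Journ\'e
\cite{Jo} discovered. The unitarity criteria of Mohari \cite{Mo} and Fagnola
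\cite{Fa} concern coefficients with a common dense domain. Lindsay and Wills
\cite{LW2} described arbitrary cocycles by families of semigroups and found when
they satisfy an HP equation. A complete infinitesimal description was obtained
by Lindsay and Sinha under a holomorphy assumption, see \cite{Li}. Skeide
\cite{Sk} dilated every spatial Markov semigroup by a unitary cocycle of an
abstract noise. He asked whether the cocycle is adapted, and whether Fock noise
is enough for unbounded Lindblad generators.

Let us describe the results formally. The equation
\[
\dd V_t=\bigl(-K\,\dd t-K_\bullet\,\dd\Lambda_-^\bullet
+L\,\dd\Lambda^+_\bullet+(L_\bullet-I)\,\dd\Lambda^\bullet_\bullet\bigr)V_t
\]
has four coefficients, which may fail to exist separately. We replace them by
the single operator
\[
S(x,u)=(x',y),\qquad x'=-Kx-K_\bullet u,\quad y=Lx+L_\bullet u,
\]
whose domain need not be a direct sum. The contractivity condition becomes
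$2\re\la x,x'\ra+\|y\|^2\le\|u\|^2$. We prove that the maximal operators with
this property are precisely the generators of the strongly continuous
contractive cocycles (Theorems \ref{T:gen} and \ref{T:con}). The flows
$\phi_t(B)=V_t^*(B\otimes I)V_t$ obtained in this way will be called
\emph{standard}. They include the contractive minimal flows of \cite{Be}.

The first columns $(K,L)$ of $S$ and $(K^*,\widetilde L)$ of $S^*$ describe two
quantum jump processes. Either of them may explode, that is, make infinitely
many jumps in a finite time. The main result, Theorem \ref{T:main}, says that a
standard flow has
\begin{itemize}
\item an isometric dilation iff $(K,L)$ does not explode,
\item a homomorphic dilation iff $(K^*,\widetilde L)$ does not explode,
\item a unitary dilation iff neither explodes,
\end{itemize}
and that no other flow has an isometric or a unitary dilation. For semigroups
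the second condition is empty. So every conservative minimal semigroup has an
adapted unitary dilation in Fock space, which answers Skeide's questions for
this class. One might hope that every CP flow has at least a homomorphic
dilation, as in the bounded case. This is false, already for spatial Markov
semigroups (Theorem \ref{T:no}).

Several tools are borrowed. Maximal passive operators and their Cayley
transforms belong to linear systems theory, where they appear as scattering
passive system nodes \cite{AN,St}. The first step in the proof of Theorem
\ref{T:gen}, and the construction of cocycles as limits of their semigroups,
follow \cite{LW2}. The explosion test is that of Chebotarev and Fagnola
\cite{CF}. Restarting a process from a fixed state goes back to Doob \cite{Do},
and for quantum semigroups it is studied in \cite{Ho,SHW}. We work over $\LH$
only, and leave aside the intertwining relations for an output process which are
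also part of the theorem in \cite{Be}.

\section{Re-entry and explosion}

Two examples show what a general theory must allow for.

1. Let $P_t$ be the right shift in $\cH=L^2(\mathbb R_+)$. The Markov semigroup
$B\mapsto P_t^*BP_t$ has no jumps, and the obvious cocycle $P_t\otimes I$ is not
unitary because nothing enters at the boundary. To repair this, a quantum of the
noise must be able to insert the particle at the point $0$. Fix a unit vector
$\psi$, and regard $u\in\cH$ as the amplitude of the system together with one
incoming quantum. The rule
\[
x'=-\partial x,\qquad y=u-\la\psi,u\ra\psi,\qquad\text{on the domain }
x(0)=\la\psi,u\ra ,
\]
satisfies $2\re\la x,x'\ra+\|y\|^2=\|u\|^2$. It has no coefficient $K_\bullet$,
whose values would be $\delta$-functions, but it is a well defined operator
$(x,u)\mapsto(x',y)$.

2. In $\cH=\ell^2(\mathbb N)$, $\mathbb N=\{1,2,\dots\}$, consider the birth
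process
\begin{equation}\label{birth}
K|n\ra=\tfrac12n^2|n\ra,\qquad L|n\ra=n|n+1\ra .
\end{equation}
It satisfies the differential unitarity condition $K+K^*=L^*L$. But the holding
times have the summable means $n^{-2}$, so infinitely many quanta are emitted in
a finite time. A vector in Fock space has only finitely many quanta, and we shall
see that no additional noise can restore the lost norm. Thus the differential
conditions alone cannot give a dilation.

\section{Cocycles and CP flows}

1. The initial space $\cH\ne0$ and the noise spaces $\cE,\cK,\dots$, which may be
zero, are separable Hilbert spaces. Inner products are linear on the right. We
put $\cH_\cE=\cH\otimes\cE$ and $c^*y=(I\otimes\la c|)y$ for $c\in\cK$,
$y\in\cH_\cK$. Bras and kets written next to an operator denote partial matrix
elements.

Let $\cF_t(\cE)$ be the symmetric Fock space over $L^2([0,t);\cE)$, with vacuum
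$\Omega$ and exponential vectors $e(f)$. Those with step functions $f$ are total.
For a constant function $d\in\cE$ we write $e_t(d)$, so that
\begin{equation}\label{exp}
e_h(d)=\Omega+d\,1_{[0,h)}+O(h),\qquad \|e_h(d)-\Omega\|=O(\sqrt h).
\end{equation}
We identify $\cF_{s+t}=\cF_s\otimes\cF_t$ by the time shift, and
$\cF_t(\cE\oplus\cE')=\cF_t(\cE)\otimes\cF_t(\cE')$. The second quantization of an
operator $J$ on the noise space is $\Gamma_t(J)$.

2. A \emph{cocycle from $\cE$ to $\cK$} is a family of contractions
$V_t:\cH\otimes\cF_t(\cE)\to\cH\otimes\cF_t(\cK)$ with $V_0=I$ and
\begin{equation}\label{coc}
V_{s+t}=V_t^{[s]}V_s ,
\end{equation}
such that $\la\Omega|V_t|\Omega\ra\to I$ weakly as $t\downarrow0$. Here $V_s$
acts on $\cH$ and the noise in $[0,s)$, and $V_t^{[s]}$ is $V_t$ acting on $\cH$
and the noise in $[s,s+t)$. For $\cE=\cK$ these are the usual adapted, strongly
continuous contractive cocycles \cite{LW2}. By \eqref{exp} and \eqref{coc} the
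operators
\[
P^{c,d}_t=\la e_t(c)|V_t|e_t(d)\ra,\qquad c\in\cK,\ d\in\cE,
\]
form semigroups which are weakly, hence strongly, continuous. If $f,g$ take the
values $c_i,d_i$ on consecutive intervals of lengths $t_1,\dots,t_n$, then
\begin{equation}\label{prod}
\la e(f)|V_t|e(g)\ra=P^{c_n,d_n}_{t_n}\cdots P^{c_1,d_1}_{t_1}.
\end{equation}
Conversely, contractions satisfying \eqref{prod} for some $C_0$-semigroups form a
cocycle. Since the vacuum component of $V_t(x\otimes\Omega)$ tends to $x$, we have
\begin{equation}\label{cont}
\|V_t(x\otimes\Omega)-x\otimes\Omega\|\to0\qquad(t\downarrow0).
\end{equation}
The \emph{dual} cocycle \cite{Jo}, from $\cK$ to $\cE$, is $V_t^*$ conjugated by
the time reversal of $[0,t)$. Its semigroups are $(P^{c,d}_t)^*$. A cocycle $U$
from $\cE\oplus\cE'$ to $\cK\oplus\cK'$ \emph{dilates} $V$ if
$V_t=\la\Omega_{\cK'}|U_t|\Omega_{\cE'}\ra$. Equivalently, $U$ and $V$ have the
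same semigroups for $c\in\cK$, $d\in\cE$.

3. A \emph{flow} with noise $\cE$ is a family of normal CP contractions
$\phi_t:\LH\to\mathcal L(\cH\otimes\cF_t(\cE))$ such that $\phi_0=\mathrm{id}$,
$\phi_{s+t}=(\phi_s\otimes\mathrm{id})\circ\phi_t$, and
$\la\Omega|\phi_t(B)|\Omega\ra\to B$ weakly as $t\downarrow0$. For $\cE=0$ it is a
CP semigroup, called \emph{Markov} if it is unital. The maps
\begin{equation}\label{thd}
\theta^d_t(B)=e^{-t\|d\|^2}\la e_t(d)|\phi_t(B)|e_t(d)\ra
\end{equation}
form semigroups of normal CP contractions. By \eqref{exp} their preduals are
weakly, hence strongly, continuous on the trace class.

A flow is \emph{standard} if it is \emph{implemented} by a cocycle,
$\phi_t(B)=V_t^*(B\otimes I)V_t$. A \emph{homomorphic dilation} of $\phi$ is a
flow $j$ of $*$-homomorphisms, not necessarily unital, with a noise
$\cE\oplus\cE'$ and such that $\phi_t(B)=\la\Omega_{\cE'}|j_t(B)|\Omega_{\cE'}\ra$.
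An \emph{isometric} (\emph{unitary}) \emph{dilation} of $\phi$ consists of an
isometric (unitary) cocycle $U$ from $\cE\oplus\cE'$ to some $\cK'$ and a
projection $J$ in $\cK'$, such that
\begin{equation}\label{dil}
\phi_t(B)=\la\Omega_{\cE'}|\,U_t^*\bigl(B\otimes\Gamma_t(J)\bigr)U_t\,|\Omega_{\cE'}\ra .
\end{equation}
The operators $\Gamma_t(J)$ are the survival projections of \cite{Be}. If $U$ is
coisometric, in particular if it is unitary, then
$U_t^*(B\otimes\Gamma_t(J))U_t$ is a homomorphic dilation.

\section{Generators of cocycles}

1. A linear operator $S:(x,u)\mapsto(x',y)$ from a subspace of $\cH\oplus\cH_\cE$
to $\cH\oplus\cH_\cK$ is \emph{passive} if
\begin{equation}\label{pas}
2\re\la x,x'\ra+\|y\|^2\le\|u\|^2 .
\end{equation}
It is \emph{maximal passive} if in addition the vectors $(x-x',u)$ fill
$\cH\oplus\cH_\cE$. Then the formula $S(x,0)=(-Kx,Lx)$ defines the \emph{pair}
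$(K,L)$ of $S$. The operator $K$ is accretive and $I+K$ is onto, so $K$ is maximal
accretive: it is densely defined, and $P_t=e^{-Kt}$ is a contraction semigroup.
The \emph{cogenerator} $M$ of $S$ is defined by
\begin{equation}\label{cay}
M\Bigl(\frac{x-x'}{\sqrt2},u\Bigr)=\Bigl(\frac{x+x'}{\sqrt2},y\Bigr).
\end{equation}
We write $M_{00}$ for its corner acting from $\cH$ to $\cH$.

\begin{proposition}\label{P:cay}
\textup{(i)} Formula \eqref{cay} is a bijection between the maximal passive
operators and the contractions $M:\cH\oplus\cH_\cE\to\cH\oplus\cH_\cK$ with
$I+M_{00}$ injective. The cogenerator is isometric iff equality always holds in
\eqref{pas}.

\textup{(ii)} The adjoint $S^*$ is maximal passive, with cogenerator $M^*$.

\textup{(iii)} Let a linear space of quadruples $(x,u;x',y)$ satisfy \eqref{pas}.
Suppose that its components $u$ are dense in $\cH_\cE$, and that it contains a
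quadruple $(x,0;-Kx,y)$ for each $x$ in a core of a maximal accretive $K$. Then
it lies in the graph of a unique maximal passive operator.
\end{proposition}

\begin{proof}
Put $z=(x-x')/\sqrt2$, $w=(x+x')/\sqrt2$. Then
$\|w\|^2-\|z\|^2=2\re\la x,x'\ra$. So \eqref{pas} says that $(z,u)\mapsto(w,y)$ is a
well defined contraction, and maximality says that it is everywhere defined. The
quadruples belonging to a contraction $M$ form a graph iff $x=0$, $u=0$ imply
$z=0$, that is, iff $I+M_{00}$ is injective. This gives (i).

A contraction and its adjoint have the same eigenvectors for the eigenvalue $-1$,
so $M^*$ is a cogenerator. For a second quadruple, marked by tildes,
$\la\tilde w,z\ra-\la\tilde z,w\ra=\la\tilde x',x\ra-\la\tilde x,x'\ra$. Hence the
relation
\begin{equation}\label{adj}
\la\tilde x',x\ra+\la\tilde y,u\ra=\la\tilde x,x'\ra+\la\tilde u,y\ra
\end{equation}
holds on the whole graph of $S$ iff $M^*(\tilde z,\tilde u)=(\tilde w,\tilde y)$.
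This gives (ii).

In (iii) the closure of the space of vectors $(z,u)$ contains $\cH\oplus0$, and
therefore is everything. So $M$ extends uniquely, and
$I+M_{00}=2(I+K)^{-1}$ is injective.
\end{proof}

2. For a maximal passive $S$ let $\cD_d=\{x:(x,x\otimes d)\in\Dom S\}$. On $\cD_d$
define
\begin{equation}\label{G}
L_dx=y,\qquad G_{c,d}x=x'+c^*y,\qquad\text{where }(x',y)=S(x,x\otimes d).
\end{equation}
Thus $G_{0,0}=-K$ and $L_0=L$.

\begin{proposition}\label{P:G}
Each $G_{c,d}$ generates a $C_0$-semigroup bounded by
$e^{t(\|c\|^2+\|d\|^2)/2}$. The family $(G_{c,d})$ determines $S$.
\end{proposition}

\begin{proof}
Let $\lambda>0$. For any $(z,u)$ there is exactly one $(x,u)\in\Dom S$ with
$\lambda x-x'=z$. Indeed, some $(x_0,u)$ lies in $\Dom S$, and it can be corrected
in a unique way by a vector $(x_1,0)$, since $\lambda+K$ is bijective. From
\eqref{pas} and $2\re\la x,z\ra\le\lambda\|x\|^2+\|z\|^2/\lambda$ we see that
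\[
C_\lambda(\lambda^{-1/2}z,u)=(\lambda^{1/2}x,y)
\]
defines a contraction. Put $N(v,y)=\lambda^{-1/2}(c^*y,v\otimes d)$, so that
$\|N\|<1$ for $\lambda>\|c\|^2+\|d\|^2$. The equation $(\lambda-G_{c,d})x=z$ is
equivalent to $w=C_\lambda((\lambda^{-1/2}z,0)+Nw)$ for $w=(\lambda^{1/2}x,y)$.
Hence it has the unique solution
\begin{equation}\label{res}
x=\lambda^{-1/2}\,\mathrm{pr}_\cH\,(I-C_\lambda N)^{-1}C_\lambda(\lambda^{-1/2}z,0).
\end{equation}
Moreover,
\[
2\re\la x,G_{c,d}x\ra\le\|d\|^2\|x\|^2-\|y\|^2+2\|c\|\|x\|\|y\|
\le(\|c\|^2+\|d\|^2)\|x\|^2 .
\]
The Lumer--Phillips theorem gives the first assertion, and in particular $\cD_d$
is dense. The $G_{c,d}$ determine $S$ on the vectors $(x,x\otimes d)$,
$x\in\cD_d$. This determines $S$ by Proposition \ref{P:cay}(iii).
\end{proof}

3. We call $S$ the \emph{generator} of a cocycle $V$ if $P^{c,d}_t=e^{tG_{c,d}}$
for all $c,d$. Below we use that a generator of a $C_0$-semigroup has no proper
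extension which is also a generator.

\begin{theorem}\label{T:gen}
Every cocycle has a unique maximal passive generator $S$. The dual cocycle has
the generator $S^*$.
\end{theorem}

\begin{proof}
Let $A_{c,d}$ be the generator of $P^{c,d}$, and let $x\in\Dom A_{0,d}$. Write
\[
V_h(x\otimes e_h(d))=P^{0,d}_hx\otimes\Omega+r_h .
\]
Then $\|r_h\|^2\le e^{h\|d\|^2}\|x\|^2-\|P_h^{0,d}x\|^2=O(h)$. Let
$y_h\otimes1_{[0,h)}$, $y_h\in\cH_\cK$, be the projection of $r_h$ onto the
one-particle vectors constant in time. The $y_h$ are bounded, and by \eqref{exp}
\[
P^{c,d}_hx=P^{0,d}_hx+h\,c^*y_h+O(h^{3/2}).
\]
So $(P^{c,d}_hx-x)/h$ is bounded, which in a Hilbert space implies
$x\in\Dom A_{c,d}$ \cite[Sect.~II.5]{EN}. Hence $c^*y_h$ converges for every $c$,
the $y_h$ converge weakly to some $y$, and $A_{c,d}x=A_{0,d}x+c^*y$.

Consider a finite sum $(x,u;x',y)$ of quadruples
$(x_i,x_i\otimes d_i;A_{0,d_i}x_i,y_i)$ obtained in this way, and put
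$\xi_h=\sum x_i\otimes e_h(d_i)$. Then $\|\xi_h\|^2=\|x\|^2+h\|u\|^2+O(h^2)$, while
\[
\|V_h\xi_h\|^2\ge\|x+hx'+o(h)\|^2+h\Bigl\|\sum y_{i,h}\Bigr\|^2 .
\]
By the weak lower semicontinuity of the norm,
\begin{equation}\label{loss}
0\le\limsup_{h\downarrow0}\frac{\|\xi_h\|^2-\|V_h\xi_h\|^2}h
\le\|u\|^2-\|y\|^2-2\re\la x,x'\ra .
\end{equation}
By Proposition \ref{P:cay}(iii) these quadruples lie in the graph of a maximal
passive $S$. For it $G_{0,d}\supset A_{0,d}$, hence $G_{0,d}=A_{0,d}$. Then
$G_{c,d}\subset A_{c,d}$, hence $G_{c,d}=A_{c,d}$. Uniqueness follows from
Proposition \ref{P:G}.

Finally, take $u=x\otimes d$ and $\tilde u=\tilde x\otimes c$ in \eqref{adj}. This
shows that the operator \eqref{G} of $S^*$ with indices $d,c$ is contained in
$G_{c,d}^*$, and so equals it.
\end{proof}

The pair of $S^*$ has the form $(K^*,\widetilde L)$, and we call it the \emph{dual
pair}. Formally $\widetilde L=-K_\bullet^*$.

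\section{Construction of cocycles and minimal flows}

1. The converse of Theorem \ref{T:gen} needs no additional condition.

\begin{theorem}\label{T:con}
Every maximal passive operator is the generator of a unique cocycle.
\end{theorem}

\begin{proof}
We use the known bounded case. If $\cE=\cK$ and $S$ is bounded and passive, then
the HP equation with the coefficient matrix $S-(0\oplus I)$ has a contractive
cocycle solution, with semigroups $e^{tG_{c,d}}$; see \cite[Prop.~3.1]{Fa} and
\cite[Thm.~7.5]{LW1}. (Left and right cocycles are exchanged by time reversal.)
If $\cE\ne\cK$, extend $S$ by zero to the noise $\cE\oplus\cK$ and compress the
resulting cocycle.

For a general $S$ and $\varepsilon>0$ put
$S_\varepsilon(x-\varepsilon x',u)=(x',y)$, where $(x',y)=S(x,u)$. This operator is
everywhere defined and bounded because $C_{1/\varepsilon}$ is. It is passive
because $\re\la x-\varepsilon x',x'\ra\le\re\la x,x'\ra$. Let $V^\varepsilon$ be its
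cocycle, and $C^\varepsilon_\lambda$ its contractions from the proof of
Proposition \ref{P:G}. If $\lambda x-x'=z$, then
\[
C_\lambda^\varepsilon\bigl(\lambda^{-1/2}(z-\lambda\varepsilon x'),u\bigr)
=\bigl(\lambda^{1/2}(x-\varepsilon x'),y\bigr).
\]
So $C^\varepsilon_\lambda\to C_\lambda$ strongly as $\varepsilon\downarrow0$. By
\eqref{res} the resolvents converge strongly for large $\lambda$. By the
Trotter--Kato theorem the semigroups of $V^\varepsilon$ converge strongly to
$e^{tG_{c,d}}$. By \eqref{prod} the contractions $V_t^\varepsilon$ converge weakly
to contractions $V_t$ which satisfy \eqref{prod} with these semigroups. The same
formula gives uniqueness.
\end{proof}

2. Separating the earliest particle identifies $\cF_t(\cK)$ with
$\mathbb C\oplus\int_{[0,t)}^\oplus\cK\otimes\cF_{t-s}(\cK)\,\dd s$. The vector
$e(f)$ becomes $1\oplus(s\mapsto f(s)\otimes e(f|_{[s,t)}))$. Write
$P^d=P^{0,d}$. By \eqref{pas}, $L_d$ is continuous in the graph norm of $G_{0,d}$,
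so $s\mapsto L_dP^d_sx$ is continuous for $x\in\cD_d$.

\begin{proposition}\label{P:first}
For $x\in\cD_d$,
\begin{equation}\label{first}
V_t(x\otimes e_t(d))=P^d_tx\oplus
\Bigl(s\mapsto V^{[s]}_{t-s}\bigl(L_dP^d_sx\otimes e_{t-s}(d)\bigr)\Bigr).
\end{equation}
Consequently the flow implemented by $V$ satisfies
$\la e_t(b)|\phi_t(B)|e_t(d)\ra=\sum_{n\ge0}\Theta^n_t(B)$ weakly, where
$\Theta^0_t(B)=P_t^{b*}BP^d_t$ and, for $z\in\cD_b$, $x\in\cD_d$,
\begin{equation}\label{iter}
\la z,\Theta_t^{n+1}(B)x\ra=\int_0^t\bigl\la L_bP_s^bz,
(\Theta^n_{t-s}(B)\otimes I)L_dP^d_sx\bigr\ra\,\dd s .
\end{equation}
\end{proposition}

\begin{proof}
For a step function $f$ let
$Q_s=\la e(f|_{[s,t)})|V^{[s]}_{t-s}|e_{t-s}(d)\ra$. By \eqref{prod},
$\frac{\dd}{\dd s}Q_sz=-Q_sG_{f(s),d}z$ for $z\in\cD_d$, away from the jumps of $f$.
Hence $\frac{\dd}{\dd s}Q_sP^d_sx=-Q_sf(s)^*L_dP_s^dx$, and
\[
Q_0x=P_t^dx+\int_0^tQ_s\,f(s)^*L_dP^d_sx\,\dd s .
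\]
This is \eqref{first} paired with $e(f)$. Define $\Theta^n_t(B)$ as the
contribution of the components of $V_t$ with exactly $n$ outgoing particles. Then
\eqref{iter} follows from \eqref{first}.
\end{proof}

The data of \cite{Be} for a contractive flow are operators
$K,K_\bullet,L,L_\bullet$ on dense domains, where the domain of $K$ is a core for
a maximal accretive operator. They satisfy
$\|Lx+L_\bullet u\|^2\le\|u\|^2+2\re\la x,Kx+K_\bullet u\ra$. By Proposition
\ref{P:cay}(iii) they extend to a unique maximal passive $S$. Then $G_{0,d}$
extends $-K-K_\bullet d$ and $L_d$ extends $L+L_\bullet d$. The series of
Proposition \ref{P:first} is the one which defines the minimal flow in
\cite[Sect.~4]{Be}, written for constant test functions, and it now converges
without any assumption.

For $\cE=0$ a maximal passive operator is just a pair $(K,L)$, with $K$ maximal
accretive and $\|Lx\|^2\le2\re\la x,Kx\ra$ on $\Dom K$. So the standard
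semigroups are exactly the \emph{minimal semigroups} of Davies \cite{Da,SHW}.

3. For a pair $(K,L)$ put $R=\int_0^\infty e^{-s}P_s^*P_s\,\dd s$ and
\[
\la x,\Phi(X)x\ra=\int_0^\infty e^{-s}\la LP_sx,(X\otimes I)LP_sx\ra\,\dd s,
\qquad x\in\Dom K .
\]
Since $\|LP_sx\|^2\le-\frac{\dd}{\dd s}\|P_sx\|^2$, this defines a normal CP map on
$\LH$ with
\begin{equation}\label{PhiR}
\Phi(I)\le I-R ,
\end{equation}
and equality holds if the cogenerator is isometric. The sequence $\Phi^n(I)$
decreases to a fixed point of $\Phi$. We call the pair \emph{nonexplosive} if this
limit is zero; compare \cite{CF}. For the pair \eqref{birth},
$\la1|\Phi^n(I)|1\ra=\prod_{k\le n}k^2/(1+k^2)$, so it is explosive.

\begin{theorem}\label{T:iso}
A cocycle is isometric iff its cogenerator is isometric and its pair is
nonexplosive. It is unitary iff its cogenerator is unitary and both its pair and
its dual pair are nonexplosive.
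\end{theorem}

\begin{proof}
The second assertion follows from the first by duality. Let $V$ be isometric. By
\eqref{first}, for $z\in\cD_b$ and $x\in\cD_d$,
\[
e^{t\la b,d\ra}\la z,x\ra=\la P^b_tz,P^d_tx\ra
+\int_0^te^{(t-s)\la b,d\ra}\la L_bP^b_sz,L_dP^d_sx\ra\,\dd s .
\]
Differentiation at $t=0$ gives equality in \eqref{pas} on the span of the vectors
$(x,x\otimes d)$. So $M$ is isometric on a dense subspace, and hence everywhere.

It remains to consider a cocycle with isometric $M$. Let $\theta^d$ be the
semigroups \eqref{thd} of the flow implemented by $V$. The Laplace transform of
\eqref{iter} and the equality in \eqref{PhiR} give
\[
\int_0^\infty e^{-t}\theta^0_t(I)\,\dd t=\sum_{n\ge0}\Phi^n(R)=I-\lim_n\Phi^n(I).
\]
As $\theta_t^0(I)$ decreases in $t$, the pair is nonexplosive iff
$\theta^0_t(I)=I$ for all $t$. This holds if $V$ is isometric.

Conversely, suppose it holds. Then $Z_h=I-V_h^*V_h\ge0$ vanishes on
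$\cH\otimes\Omega$, and therefore
\[
A_h:=\frac{I-\theta^d_h(I)}h
=\frac{e^{-h\|d\|^2}}h\la e_h(d)-\Omega|Z_h|e_h(d)-\Omega\ra
\]
satisfies $0\le A_h\le\|d\|^2I$. By \eqref{loss}, $\la x,A_hx\ra\to0$ for $x$ in the
dense space $\cD_d$. So $A_h\to0$ $\sigma$-weakly. Letting $h\downarrow0$ in
\[
\int_0^t\theta^d_s(A_h)\,\dd s=\frac1h\int_0^h\theta^d_s(I)\,\dd s
-\frac1h\int_t^{t+h}\theta^d_s(I)\,\dd s
\]
we obtain $\theta^d_t(I)=I$. Thus $V_t$ is isometric on $\cH\otimes e_t(d)$. By
\eqref{coc} it is isometric on $\cH\otimes e(f)$ for every step function $f$. The
vectors whose norm is preserved by a contraction form a closed subspace, so $V_t$
is an isometry.
\end{proof}

\section{Dilation of cocycles and flows}

1. We first dilate the cogenerator. The only difficulty is that the new jumps
might cause an explosion. It is avoided by making all of them restart the system
from one fixed vector. Let $\cN=\ell^2$.

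\begin{theorem}\label{T:coc}
A cocycle $V$ from $\cE$ to $\cK$ has an isometric dilation iff its pair is
nonexplosive, a coisometric dilation iff its dual pair is nonexplosive, and a
unitary dilation iff both are nonexplosive. One cocycle $U$ from $\cE\oplus\cN$ to
$\cK\oplus\cN$ serves in all three cases.
\end{theorem}

\begin{proof}
If $U$ dilates $V$, then by \eqref{G} its pair is $(K,L\oplus L')$ for some $L'$.
So $\Phi^n(I)\le\Phi_U^n(I)$. If $U$ is isometric, the right side tends to zero by
Theorem \ref{T:iso}. Together with duality this proves necessity.

Let $\mathfrak A=\cH\oplus\cH_\cE$ and $\mathfrak B=\cH\oplus\cH_\cK$. Take the Halmos
unitary
\[
\begin{pmatrix}M&(I-MM^*)^{1/2}\\(I-M^*M)^{1/2}&-M^*\end{pmatrix}:
\mathfrak A\oplus\mathfrak B\to\mathfrak B\oplus\mathfrak A
\]
and add to it the identity of $\ell^2$. Identifying $\mathfrak B\oplus\ell^2$ and
$\mathfrak A\oplus\ell^2$ with $\cN$, we get a unitary
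$M^\sharp:\mathfrak A\oplus\cN\to\mathfrak B\oplus\cN$ with the corner $M$. Fix a unit
vector $\psi\in\cH$ and decompose
$\cH_\cN=(\psi\otimes\cN)\oplus(\psi^\perp\otimes\cN)$. Identify the first summand
with $\cN$, and put
\[
M_U=M^\sharp\oplus I_{\psi^\perp\otimes\cN}:\
\cH\oplus\cH_{\cE\oplus\cN}\to\cH\oplus\cH_{\cK\oplus\cN}.
\]
This unitary has the same corner $M_{00}$, so it is the cogenerator of a cocycle
$U$ by Theorem \ref{T:con}. Since $M$ is a corner of $M_U$, the operators
$G_{c,d}$ of $U$ and $V$ agree for $c\in\cK$, $d\in\cE$. Thus $U$ dilates $V$.

The pair of $U$ has the form $(K,\,x\mapsto Lx\oplus(\psi\otimes\ell x))$ with
$\ell:\Dom K\to\cN$. Hence
\[
\Phi_U(X)=\Phi(X)+\la\psi,X\psi\ra C,\qquad 0\le C\le I-\Phi(I)-R,
\]
where the upper bound is \eqref{PhiR} for $U$. Let $(K,L)$ be nonexplosive and
$X=\lim\Phi_U^n(I)$. Iterating $X=\Phi_U(X)$ we find
\[
X=\Phi^n(X)+\la\psi,X\psi\ra\sum_{k<n}\Phi^k(C)\le\Phi^n(I)+\la\psi,X\psi\ra(I-R).
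\]
So $X\le\la\psi,X\psi\ra(I-R)$. Since $\la\psi,R\psi\ra>0$, this forces
$\la\psi,X\psi\ra=0$, and then $X=0$. By Theorem \ref{T:iso}, $U$ is isometric. The
adjoint $M_U^*$ is built from $M^*$ in the same way. So $U$ is coisometric if the
dual pair is nonexplosive.
\end{proof}

2. To pass to flows we must compare their different implementations, including
those that are not in Fock space. By a \emph{product system} we mean Hilbert
spaces $\cG_t$ with associative unitary identifications
$\cG_s\otimes\cG_t=\cG_{s+t}$. No measurability is needed.

Every homomorphic flow $j$, with noise $\cE''$ say, has one; compare \cite{Ar}.
Indeed, a normal representation of $\LH$ has the form
\begin{equation}\label{W}
j_t(B)=W_t^*(B\otimes I)W_t,\qquad
W_t:\cH\otimes\cF_t(\cE'')\to\cH\otimes\cG_t\ \text{ a coisometry},
\end{equation}
and $W_t$ is unique up to a unitary change of $\cG_t$. The coisometry
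$W^{[s]}_tW_s$ also implements $j_{s+t}$. So there is a unique identification
$\cG_s\otimes\cG_t=\cG_{s+t}$ for which $W$ satisfies \eqref{coc}, and by
uniqueness it is associative. The next lemma uses the familiar limit over
partitions \cite{BS}.

\begin{lemma}\label{L:comp}
Let $\cG$ be a product system, and let
$W_t:\cH\otimes\cF_t(\cE)\to\cH\otimes\cG_t$ be contractions satisfying
\eqref{coc}. Let $V$ be a cocycle from $\cE$ to $\cK$ with
$V_t^*(B\otimes I)V_t=W_t^*(B\otimes I)W_t$ for all $B$ and $t$. Then there are
contractions $u_t:\cG_t\to\cF_t(\cK)$ with $u_{s+t}=u_s\otimes u_t$ and
$V_t=(I\otimes u_t)W_t$.
\end{lemma}

\begin{proof}
The closed span of the vectors $(B\otimes I)W_t\xi$ has the form
$\cH\otimes\cG^0_t$. The map $(B\otimes I)W_t\xi\mapsto(B\otimes I)V_t\xi$ is
isometric and commutes with $\LH$, so it equals $I\otimes v_t$. Extend $v_t$ by
zero to a partial isometry on $\cG_t$.

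For a partition $\pi$ of $[0,t)$ into intervals of lengths $t_i$ put
$v^\pi=\bigotimes v_{t_i}$. By \eqref{coc}, $(I\otimes v^\pi)W_t=V_t$. So the
partial isometry $v^\pi$ agrees with $v_t$ on $\cG_t^0$, that is, it extends $v_t$.
Applying this in each interval, we see that $v^{\pi'}$ extends $v^\pi$ whenever
$\pi'$ refines $\pi$. Hence the net $v^\pi$ has a strong limit $u_t$. It is
multiplicative because the partitions containing a given point are cofinal.
\end{proof}

3. We come to the main theorem.

\begin{theorem}\label{T:main}
A flow over $\LH$ which has an isometric, in particular a unitary, dilation is
standard. Let $\phi$ be a standard flow with noise $\cE$, and let $(K,L)$ and
$(K^*,\widetilde L)$ be the pair and the dual pair of any cocycle $V$ implementing
it. Then
\begin{enumerate}
\item[(i)] $\phi$ has an isometric dilation iff $(K,L)$ is nonexplosive;
\item[(ii)] $\phi$ has a homomorphic dilation iff $(K^*,\widetilde L)$ is
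nonexplosive;
\item[(iii)] $\phi$ has a unitary dilation iff both pairs are nonexplosive.
\end{enumerate}
In case \textup{(iii)} one can take in \eqref{dil} a unitary cocycle from
$\cE\oplus\ell^2$ to itself, and $J=I$ if $\phi$ is unital.
\end{theorem}

\begin{proof}
If \eqref{dil} holds, then the cocycle $V'_t=\Gamma_t(J)U_t|\Omega_{\cE'}\ra$
implements $\phi$. This proves the first assertion.

\emph{Sufficiency.} Take $U$ from Theorem \ref{T:coc}, and let $J$ be the
projection of $\cK\oplus\cN$ onto $\cK$. Then \eqref{dil} holds, and $U$ is
isometric, coisometric or unitary in the respective cases. The spaces
$\cK\oplus\cN$ and $\cE\oplus\cN$ can be identified. If $\phi$ is unital, then $V$
is isometric. So $U_t(\xi\otimes\Omega_\cN)=V_t\xi\otimes\Omega_\cN$, and
$\Gamma_t(J)$ can be omitted.

\emph{Necessity in} (i). Apply Lemma \ref{L:comp} with $W=V'$, and put
$w_t=u_t\Gamma_t(J)$. Then
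\[
V_t=(I\otimes w_t)U_t|\Omega_{\cE'}\ra .
\]
By \eqref{cont} for $U$ and $V$ we have $\la\Omega,w_t\Omega\ra\to1$. So $w$ is a
cocycle with the initial space $\mathbb C$. Such a cocycle is nonexplosive, because
$\Phi(1)\le1-R<1$. Theorem \ref{T:coc} gives an isometric dilation of $w$. Let
$\widehat w$ be its restriction to the vacuum of the additional incoming noise.
Then $(I\otimes\widehat w_t)U_t$ is an isometric cocycle dilating $V$. So $(K,L)$
is nonexplosive by Theorem \ref{T:coc}.

\emph{Necessity in} (ii). Write a homomorphic dilation in the form \eqref{W}, with
$\cE''=\cE\oplus\cE'$. Apply Lemma \ref{L:comp} to $W_t|\Omega_{\cE'}\ra$ and put
$\omega_t=u_t^*\Omega$. Then $\omega_{s+t}=\omega_s\otimes\omega_t$ and
\begin{equation}\label{unit}
\la\omega_t|W_t|\Omega_{\cE'}\ra=\la\Omega_\cK|V_t .
\end{equation}
The right side is nonzero for small $t$, and $\|\omega_t\|\le1$. So
$\|\omega_t\|=e^{-\gamma t}$ for some $\gamma\ge0$. Therefore
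$e^{\gamma t}\la\omega_t|W_t$ is a coisometric cocycle from $\cE''$ to $0$.

Its dual is isometric, and by \eqref{unit} the dual has the semigroups
$e^{\gamma t}(P^{0,d}_t)^*$ for $d\in\cE$. Hence the pair of the dual is
$(K^*-\gamma,\widetilde L\oplus L')$ for some $L'$. It is nonexplosive by Theorem
\ref{T:iso}. Its map $\Phi$ dominates that of $(K^*,\widetilde L)$ on positive
operators, so the latter pair is nonexplosive too.

\emph{Necessity in} (iii). A unitary dilation is isometric, and it gives a
homomorphic one.
\end{proof}

4. When $\cE=0$ we have $\widetilde L=0$, so the dual pair is always nonexplosive.

\begin{corollary}\label{C:sg}
A Markov semigroup $\theta$ on $\LH$ has the form
$\theta_t(B)=\la\Omega|U_t^*(B\otimes I)U_t|\Omega\ra$, with an adapted strongly
continuous unitary cocycle $U$ in Fock space, iff it is the minimal semigroup of
some pair $(K,L)$. Every minimal semigroup, conservative or not, has a homomorphic
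dilation.
\end{corollary}

\begin{proof}
The standard semigroups are the minimal ones. A cocycle implementing a unital flow
is isometric, so its pair is nonexplosive by Theorem \ref{T:iso}. Now apply
Theorem \ref{T:main}.
\end{proof}

For the subfiltering flows of \cite{Be}, which need not be contractive, the unitary
dilation is asserted there on the vectors $x\otimes\Omega$. The action on these
vectors is a cocycle from $0$ to $\cK$, so Theorem \ref{T:coc} applies to it.

Neither condition in Theorem \ref{T:main} can be dropped.

\begin{corollary}
The minimal semigroup of \eqref{birth} has a homomorphic dilation but no isometric
one. There is a unital standard flow which has an isometric dilation but no
homomorphic one.
\end{corollary}

\begin{proof}
The first statement holds because \eqref{birth} is explosive. Its cocycle, from $0$
to $\mathbb C$, has a coisometric dilation $U$ by Theorem \ref{T:coc}. The pair of
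$U$ is explosive, since $\Phi_U^n(I)\ge\Phi^n(I)$. So the dual of $U$ is an
isometric cocycle with an explosive dual pair. It implements the required flow.
\end{proof}

Theorem \ref{T:main} decides the existence of a unitary dilation for every flow,
but that of a homomorphic dilation only for standard flows. Any semigroup of
endomorphisms, standard or not, is its own homomorphic dilation. The next section
gives a semigroup which has none. We do not have a criterion for homomorphic
dilation of nonstandard flows.

\section{A Markov semigroup without stochastic dilation}

1. Consider the Markov chain $X_t$ on $\{o\}\cup\mathbb N\cup\{\infty\}$ which stays
at $k\in\mathbb N$ for an exponential time $\xi_k$ of rate $\lambda_k=k^2$ and then
moves to $k+1$. From its explosion time $\tau$ on it stays at $\infty$. The state
$o$ is isolated, and $\lambda_o=\lambda_\infty=0$. Let $p_t(i,k)$ be the transition
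probabilities, and let $\cH$ have the states as an orthonormal basis. Put
$P_t|i\ra=e^{-\lambda_it/2}|i\ra$ and
\[
\theta_t(B)=P_tBP_t+\sum_{i\ne k}p_t(i,k)\la k|B|k\ra\,|i\ra\la i| .
\]
This map acts on the diagonal of $B$ by $p_t$, and multiplies the other entries by
$e^{-(\lambda_i+\lambda_k)t/2}$. So $\theta$ is a Markov semigroup. It dominates
$P_t(\cdot)P_t$, and thus is spatial in the sense of \cite{Sk}. It is a variant of
the nonstandard semigroups of \cite{Ho,SHW}.

\begin{theorem}\label{T:no}
The semigroup $\theta$ has no homomorphic dilation.
\end{theorem}

2. The proof compares two descriptions of the last event recorded in the product
system of a dilation. The presence of $o$ forces this event to be isolated, whereas
the explosion is a limit of earlier jumps.

\begin{proof}
Suppose $j$ is a dilation, and write it as in \eqref{W}. Since
$\theta_h(|o\ra\la o|)=|o\ra\la o|$, there are unit vectors $\omega_h\in\cG_h$ with
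\begin{equation}\label{dark}
\la o|W_h(x\otimes\Omega)=\la o,x\ra\omega_h,\qquad
W_h^*(o\otimes\omega_h)=o\otimes\Omega .
\end{equation}
The second equality holds because the contraction $W_h$ maps $o\otimes\Omega$ to the
unit vector $o\otimes\omega_h$. From $\theta_h(|o\ra\la z|)=|o\ra\la P_hz|$ we then
get
\begin{equation}\label{noev}
\la\omega_h|W_h|\Omega\ra=P_h .
\end{equation}
Let $h=1/n$ and $q=I-|\omega_h\ra\la\omega_h|$. In $\cG_1=\cG_h^{\otimes n}$ consider
the mutually orthogonal projections
\[
\Pi_m=I^{\otimes(m-2)}\otimes q\otimes q\otimes(I-q)^{\otimes(n-m)},
\qquad2\le m\le n,
\]
and their sum $\Pi^{(n)}$.

We first show that $\Pi^{(n)}\to0$ strongly. As $W_1$ is onto, it is enough to test
this on $a=\la o|W_1(x\otimes e(f))$, with $f$ a step function. Put
$\eta_s=W_s(x\otimes e(f|_{[0,s)}))$, and let $\rho_s$ be the partial trace of
$|\eta_s\ra\la\eta_s|$ over $\cG_s$. Up to scalar factors, $\rho_s$ is obtained from
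$|x\ra\la x|$ by applying in succession preduals of the semigroups \eqref{thd} of
$j$. So it is continuous in trace norm, and by compactness
\[
\delta_h=\sup_{s\le1}\tr\rho_s(I-P_h^2)\to0\qquad(h\downarrow0).
\]
By the second equality in \eqref{dark} the last $n-m$ cells can be removed:
\[
\|\Pi_ma\|=\|(\la o|\otimes I^{\otimes(m-2)}\otimes q\otimes q)\eta_{mh}\| .
\]
By the first equality, $(\la o|\otimes q)W_h$ vanishes on $\cH\otimes\Omega$. So we
may subtract $\Omega$ from the exponential vector in the $m$-th cell, leaving a
vector of norm at most $C\sqrt h$, where $C$ does not depend on $m,n$. This gives
$\|\Pi_ma\|\le C\sqrt h\,\|q\eta_{(m-1)h}\|$, with $q$ acting in cell $m-1$.

In that cell we replace the exponential vector by $\Omega$, with an error
$O(\sqrt h)$. By \eqref{noev}, $\|qW_h(z\otimes\Omega)\|^2=\la z,(I-P_h^2)z\ra$.
Altogether $\|\Pi_ma\|^2\le C'h(h+\delta_h)$, and so
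$\|\Pi^{(n)}a\|^2\le C'(h+\delta_h)\to0$.

Now take $a=\la\infty|W_1(|1\ra\otimes\Omega)$. By \eqref{noev}, inserting $I$, $I-q$
or $q$ in a cell produces the map $\theta_h$, $P_h(\cdot)P_h$ or their difference.
On diagonal operators these are the transition kernel of the chain, its part with
no change of state, and its part with a change of state. Hence, for the chain
started at $1$,
\[
\|\Pi_ma\|^2=\mathrm{Prob}\bigl(X_{(m-2)h}\ne X_{(m-1)h}\ne X_{mh}=\infty\bigr).
\]
So $\|\Pi^{(n)}a\|^2$ is the probability that $h<\tau\le1$ and that the chain jumps
in the cell preceding the cell of $\tau$.

If there is no such jump, then $\xi_k>h>r_k:=\sum_{l>k}\xi_l$ for some $k$. But
\[
\mathrm{Prob}(\xi_k>r_k)=\prod_{l>k}\frac{l^2}{l^2+k^2}\le(4/5)^k .
\]
By the Borel--Cantelli lemma, almost surely only finitely many $k$ have $\xi_k>r_k$.
Each of them has $r_k>0$, so for small $h$ none has $\xi_k>h>r_k$. Therefore
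$\|\Pi^{(n)}a\|^2\to\mathrm{Prob}(\tau\le1)>0$, a contradiction.
\end{proof}

In particular the dilation of a spatial Markov semigroup given in \cite{Sk} cannot
in general be replaced by an adapted dilation in Fock space.

\begin{thebibliography}{99}
\bibitem{AN} D. Z. Arov and M. A. Nudelman, Passive linear stationary dynamical
scattering systems with continuous time, \emph{Integral Equations Operator Theory}
\textbf{24} (1996), 1--45.
\bibitem{Ar} W. Arveson, \emph{Noncommutative Dynamics and E-Semigroups}, Springer,
2003.
\bibitem{Be} V. P. Belavkin, Quantum stochastic positive evolutions:
characterization, construction, dilation, \emph{Commun. Math. Phys.} \textbf{184}
(1997), 533--566.
\bibitem{BS} B. V. R. Bhat and M. Skeide, Tensor product systems of Hilbert modules
and dilations of completely positive semigroups, \emph{Infin. Dimens. Anal. Quantum
Probab. Relat. Top.} \textbf{3} (2000), 519--575.
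\bibitem{CF} A. M. Chebotarev and F. Fagnola, Sufficient conditions for
conservativity of minimal quantum dynamical semigroups, \emph{J. Funct. Anal.}
\textbf{153} (1998), 382--404.
\bibitem{Da} E. B. Davies, Quantum dynamical semigroups and the neutron diffusion
equation, \emph{Rep. Math. Phys.} \textbf{11} (1977), 169--188.
\bibitem{Do} J. L. Doob, Markoff chains---denumerable case, \emph{Trans. Amer. Math.
Soc.} \textbf{58} (1945), 455--473.
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear
Evolution Equations}, Springer, 2000.
\bibitem{Fa} F. Fagnola, Characterization of isometric and unitary weakly
differentiable cocycles in Fock space, in \emph{Quantum Probability and Related
Topics VIII}, World Scientific, 1993, 143--164.
\bibitem{GLSW} D. Goswami, J. M. Lindsay, K. B. Sinha and S. J. Wills, Dilation of
Markovian cocycles on a von Neumann algebra, \emph{Pacific J. Math.} \textbf{211}
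(2003), 221--247.
\bibitem{Ho} A. S. Holevo, Excessive maps, ``arrival times'' and perturbations of
dynamical semigroups, \emph{Izv. Math.} \textbf{59} (1995), 1311--1325.
\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, Quantum Ito's formula and
stochastic evolutions, \emph{Commun. Math. Phys.} \textbf{93} (1984), 301--323.
\bibitem{Jo} J.-L. Journ\'e, Structure des cocycles markoviens sur l'espace de Fock,
\emph{Probab. Theory Related Fields} \textbf{75} (1987), 291--316.
\bibitem{Li} J. M. Lindsay, How to differentiate a quantum stochastic cocycle,
arXiv:1011.4636.
\bibitem{LW1} J. M. Lindsay and S. J. Wills, Existence, positivity and contractivity
for quantum stochastic flows with infinite dimensional noise, \emph{Probab. Theory
Related Fields} \textbf{116} (2000), 505--543.
\bibitem{LW2} J. M. Lindsay and S. J. Wills, Quantum stochastic operator cocycles via
associated semigroups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{142}
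(2007), 535--556; arXiv:math/0512398.
\bibitem{Mo} A. Mohari, Quantum stochastic differential equations with unbounded
coefficients and dilations of Feller's minimal solution, \emph{Sankhy\=a Ser. A}
\textbf{53} (1991), 255--287.
\bibitem{SHW} I. Siemon, A. S. Holevo and R. F. Werner, Unbounded generators of
dynamical semigroups, \emph{Open Syst. Inf. Dyn.} \textbf{24} (2017), 1740015;
arXiv:1707.02266.
\bibitem{Sk} M. Skeide, Spatial Markov semigroups admit Hudson--Parthasarathy
dilations, \emph{SIGMA} \textbf{18} (2022), 071.
\bibitem{St} O. J. Staffans, On scattering passive system nodes and maximal
scattering dissipative operators, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013),
1377--1383.
\end{thebibliography}
\end{document}
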